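# Exact renormalization group and critical exponents for a hierarchical spin glass with large branching number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact renormalization-group (RG) transformation for the hierarchical Edwards–Anderson model in the limit where the number $b$ of sub-blocks in a block is large and $s=b^{1-\varsigma}$ is fixed. Here $\varsigma$ sets the interaction range, and the limit describes the approach to the lower critical dimension $\varsigma=1$. The transformation involves no truncation. It closes on the Parisi function of a block, multiplied by the coupling at the scale of that block.

For all sufficiently large $s$, we prove that there is a single critical temperature, that the transition is continuous, and that the critical flow converges to a fixed distribution with full replica-symmetry breaking. The correlation-length exponent satisfies
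$$(1-\varsigma)\,\nu=\frac{\ln s}{\ln\left[s+\frac23+O(1/s)\right]},$$
and the order-parameter exponent is given by the same right-hand side.

## 1. Introduction

Spin glasses [2] are among the simplest systems in which disorder and frustration produce a phase transition. Their mean-field theory is understood: the order parameter is a function [3], and the solution has been proved [4]. Much less is known about critical behavior outside the mean-field regime. The main obstacle is to find block variables on which an RG transformation closes.

A natural testing ground is the hierarchical Edwards–Anderson model (HEA) [5], whose couplings decay as the power $-\varsigma$ of the distance. Its exponents are expected to be non-mean-field for $2/3<\varsigma<1$ [6]. Several approaches to this region have been developed.

First, replica field theory gives expansions about $\varsigma=2/3$ [6,7], which do not reach the lower critical dimension.

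Second, real-space methods match two small systems [8]. In the most recent one, Castellana [1] reduces four spins to two by projecting on the ground state, and rebuilds the coupling distribution by minimizing a relative entropy. The resulting numerical values of $\nu$ agree well with simulations and extend close to $\varsigma=1$. However, the truncation error is not controlled, and the lower critical dimension is an input.

Third, Moore [9] analyzed replicated kink equations for the long-range chain. He proposed, explicitly as a speculation, that $\nu=1/(1-\varsigma)$ near $\varsigma=1$.

Finally, rigorous RG analyses exist on diamond lattices, where the recursion acts on a single bond [10]. For the HEA, Franz [11] recently proved low-temperature order for $1/2<\varsigma<1$; see also [12]. His theorem does not give critical exponents or uniqueness of the transition.

Here we replace truncation by a limit, that of large branching number, which is known in the theory of interacting diffusions as the hierarchical mean-field limit [13]. Each block becomes a Sherrington–Kirkpatrick (SK) model whose spins are themselves spin glasses. We show that the resulting RG transformation closes exactly, construct its critical fixed distribution, and obtain $\nu$ with an error bound. To our knowledge, this is the first proof of a non-mean-field value of $\nu$ for a spin glass of this family. The theorems concern the limit $b\to\infty$; they do not determine $\nu$ for the binary lattice of [1]. Proofs are given in the Supplementary Material.

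## 2. Renormalization-group transformation

A block of level $k+1$ consists of $b$ independent blocks of level $k$, each containing $b^k$ Ising spins. Starting from $H_0=0$, we set
$$H_{k+1}[\mathbf S]=\sum_{a=1}^bH_k^a[\mathbf S_a]-\frac{1}{\sqrt{b-1}\;b^{\varsigma k}}\sum_{a<a'}\ \sum_{i\in a,\,j\in a'}J_{ij}S_iS_j,\tag{1}$$
where the $J_{ij}$ are independent standard Gaussians. For $b=2$ this is the model of [1]. We let $b\to\infty$ at fixed
$$s=b^{1-\varsigma}>1 .$$
At inverse temperature $\beta$, the dimensionless coupling between level-$k$ blocks is $K_k=\beta s^k$.

As is customary when overlap distributions are studied rigorously [4], we include an infinitesimal perturbation. Each block of level $k\ge1$ carries an independent centered Gaussian function $Y$ with covariance $b\sum_{p\ge3}2^{-p}R^p$, where $R$ is the overlap of two configurations of that block. The Boltzmann weight is multiplied by
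$$\tfrac12\left(e^{\eta Y[\mathbf S]}+e^{\eta Y[-\mathbf S]}\right),$$
which preserves spin-flip symmetry. We send $\eta\to0$ after $b\to\infty$.

### 2.1 Decimation

A *profile* is a bounded, nonnegative, nondecreasing function on $[0,1)$. For a profile $\rho$ we write
$$m=\sup\rho,\qquad V=\int_0^1\rho(u)^2\,du .$$

Let $(U_{ll'})$ be the overlap array of the Ruelle probability cascade for which $U_{12}$ is uniform on $[0,1]$, and let $\epsilon_l$ be independent fair signs. We denote by $G_\rho$ the random symmetric measure on a Hilbert sphere of squared radius $m$ whose samples satisfy
$$\sigma^l\cdot\sigma^{l'}=\epsilon_l\epsilon_{l'}\,\rho(U_{ll'}),\qquad l\ne l'.$$
This measure plays the role of the block spin. A constant profile gives an Ising spin.

Given a second profile $r$, with supremum $\bar r$ and distribution function $x(t)=|\{u:r(u)\le t\}|$, consider the Parisi equation
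$$\partial_t\Phi+\tfrac12\left(\Delta\Phi+x(t)|\nabla\Phi|^2\right)=\tfrac m2,\qquad \Phi(t,y)=\varphi(y):=\ln\int e^{y\cdot\sigma}G_\rho(d\sigma)\ \text{ for }t\ge\bar r.\tag{2}$$
In infinite dimensions it is understood through the finite approximations of Section S3. Define
$$\Psi(r,\rho)=\mathbb E\,\Phi(0,0),\qquad \mathcal P_\rho(r)=\Psi(r,\rho)+\tfrac14\int_0^1r(u)^2\,du.\tag{3}$$
Decimation replaces $b$ block spins of profile $\rho$ by a single one, whose profile $r$ minimizes $\mathcal P_\rho$.

### 2.2 Rescaling

The coupling at the next level is larger by a factor $s$. The complete transformation is therefore
$$\rho_{k+1}=s\,r_k,\qquad r_k\in\operatorname{argmin}\mathcal P_{\rho_k},\qquad\rho_0\equiv\beta.\tag{4}$$

**Theorem 1.** *Fix $\beta>0$, $s>1$ and $0<\eta<\beta/2$. For every $k$, the disorder-averaged overlap array of the level-$k$ system converges as $b\to\infty$ to $\epsilon_l\epsilon_{l'}q_k^\eta(U_{ll'})$, for a profile $q_k^\eta$. Every $L^1$ limit point of $(q_k^\eta)_{k\ge0}$ as $\eta\to0$ has the form $q_k=\rho_k/K_k$, where $(\rho_k)$ obeys (4).*

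The proof is in Section S2. The minimizer in (4) is unique near the critical point (Section S4). Elsewhere, our statements hold for every choice of minimizers.

## 3. Renormalization-group flow and fixed distributions

Throughout, $C$ and the constants in $O(\cdot)$ are independent of $s$.

**Theorem 2.** *There is $s_0$ such that, for each $s\ge s_0$, there is a unique $\beta_c=1+1/s+O(s^{-2})$ with the following properties.*

1. *If $\beta<\beta_c$, then $\rho_k=0$ from a finite level $n(\beta)$ on.*
2. *If $\beta=\beta_c$, then $\|\rho_k-\rho_*\|_\infty\le C(C/s)^k$, where $\rho_*$ is a fixed point of (4). It increases continuously from $0$, with slope $\frac s2[1+O(1/s)]$, up to $u_*=2/s+O(s^{-2})$. Beyond $u_*$ it equals the constant $m_*=1+\frac5{3s}+O(s^{-2})$.*
3. *If $\beta>\beta_c$, then $q_k$ converges in $L^2$ to a nonzero profile $q_\infty$.*

The proof is in Sections S5–S8. At $\beta_c$, the overlap of $N=b^k$ spins thus scales as $s^{-k}=N^{-(1-\varsigma)}$. Its scaled distribution has two peaks at $\pm m_*$, joined by a nearly flat continuum of weight $u_*$. Below the critical temperature, the order parameter is the function $q_\infty$.

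## 4. Predictions

For $\beta<\beta_c$, the correlation length is the size of the smallest block whose overlap vanishes in the limit, $\xi=b^{n(\beta)}$. We define $\nu$ by $\xi\sim|\beta-\beta_c|^{-\nu}$, and the order-parameter exponent by $\|q_\infty\|_2\sim(\beta-\beta_c)^{\beta_{\rm op}}$. Since $(1-\varsigma)\ln\xi=n(\beta)\ln s$, the quantity that stays finite as $b\to\infty$ is $(1-\varsigma)\nu$.

**Theorem 3.** *Let $s\ge s_0$ and $\lambda_\pm=s+\frac23\pm C/s$. There is $c=c(s)>0$ such that, for $\beta$ close to $\beta_c$,*
$$c\,\lambda_+^{-n(\beta)}\le\beta_c-\beta\le c^{-1}\lambda_-^{-n(\beta)}\qquad(\beta<\beta_c),$$
$$c\,(\beta-\beta_c)^{\ln s/\ln\lambda_-}\le\|q_\infty\|_2\le c^{-1}(\beta-\beta_c)^{\ln s/\ln\lambda_+}\qquad(\beta>\beta_c).$$
*Hence, whether the exponents are defined by upper or by lower limits, both $(1-\varsigma)\nu$ and $\beta_{\rm op}$ equal*
$$\frac{\ln s}{\ln\left[s+\frac23+O(1/s)\right]}=1-\frac{2}{3s\ln s}+O\!\left(\frac1{s^2\ln s}\right).\tag{5}$$

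Thus $\nu$ diverges as $1/(1-\varsigma)$, whereas the mean-field value $1/(2\varsigma-1)$ tends to one. The leading term is the form proposed by Moore [9] for the chain, and the first correction lowers it.

The rest of this section is heuristic. At the fixed point, each block is an SK model at a distance $1/s$ from its own transition. The critical window of an SK model with $b$ spins has width $b^{-1/3}$. Our RG step should therefore remain accurate when $s\ll b^{1/3}$, that is, when $\varsigma>2/3$. We expect that $\nu\to1/(1-\varsigma)$ as $b\to\infty$ in the whole non-mean-field region. This expression takes the known value $\nu=3$ at $\varsigma=2/3$.

The table compares it with the Monte Carlo estimates for $b=2$ reported in the supplement of [1].

| $\varsigma$ | 0.70 | 0.75 | 0.80 | 0.85 | 0.90 | 0.95 |
|---|---|---|---|---|---|---|
| $1/(1-\varsigma)$ | 3.33 | 4 | 5 | 6.67 | 10 | 20 |
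| $\nu$ from [1] | 3.13(6) | 3.83(8) | 4.73(18) | 5.86(26) | 9.2(3.4) | 12.5(7) |

All estimates lie below $1/(1-\varsigma)$, as the sign of the correction in (5) suggests. The difference is under 15% for $\varsigma\le0.9$, and much larger at $\varsigma=0.95$. For these data $s<1.24$, so the expansion in $1/s$ cannot be used quantitatively.

## 5. Discussion

At large branching number, the block variable, the RG transformation and the critical exponents of the HEA can all be derived from the Hamiltonian. The solution also suggests why a scheme based on one pattern per block, such as that of [1], can be accurate. At the critical point, two replicas have the maximal overlap, up to a global flip, with probability $1-2/s+O(s^{-2})$.

Three questions remain open. The first is the behavior at finite $b$: we take $b\to\infty$ before $k\to\infty$ and $\beta\to\beta_c$, and have not shown that these limits commute. The second is the critical behavior for $s$ close to one, where (4) is still exact but our expansion does not apply. The third is whether the perturbation $Y$ can be omitted, as it can for the ordinary SK model [14].

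# Supplementary material

## S1. Gaussian comparison and cascades

For a possibly random probability measure $\mu$ and a centered Gaussian field $H$ with bounded covariance $\mathsf C$, set
$$\mathcal F(\mathsf C)=\mathbb E\ln\int e^{H(\omega)-\mathsf C(\omega,\omega)/2}\,\mu(d\omega).$$
We use the following standard facts [4, Chs. 1–3].

**(F1)** Gaussian integration by parts gives $d\mathcal F=-\frac12\mathbb E\langle d\mathsf C(\omega^1,\omega^2)\rangle$. Hence $\mathcal F$ is nonincreasing in $\mathsf C$ and $\frac12$-Lipschitz in the supremum norm.

**(F2)** For uniformly bounded covariances, $\mathcal F$ is continuous in the law of the array $(\mathsf C(\omega^l,\omega^{l'}))_{l\ne l'}$ of $\mu$-samples. Indeed, replacing the integral by an average over $n$ samples costs $o(1)$ uniformly as $n\to\infty$, and by (F1) the diagonal then contributes $O(1/n)$.

**(F3)** On a cascade, the covariance $c(U)$, with $c$ a profile, gives $\mathcal F=-\frac12\int c$. On the product of $G_\rho$ with an independent cascade of array $U'$, the covariance $r(U')\,\sigma\cdot\sigma'$ gives $\mathcal F=\Psi(r,\rho)$. The contributions of independent spins coupled in this way to one cascade add. These statements about spins hold for any random measure on a sphere in place of $G_\rho$.

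**(F4)** An overlap array that satisfies all Ghirlanda–Guerra identities has the law of $Q(U)$ for some profile $Q$. This combines Talagrand's positivity principle with Panchenko's ultrametricity theorem.

We also use the bound
$$|\Psi(r,\rho)-\Psi(\tilde r,\rho)|\le\tfrac m2\|r-\tilde r\|_1,\tag{S1}$$
which follows from (S6) below. It shows that replacing $r$ by $\min(r,m)$ strictly lowers $\mathcal P_\rho$ whenever $\bar r>m$. Uniformly bounded profiles form a compact subset of $L^1$. Thus minimizers exist, and they satisfy $\bar r\le m$.

## S2. Derivation of the transformation

We prove Theorem 1 by induction, starting from $q_0^\eta\equiv1$. Write $K=K_k$ and $q=q_k^\eta$.

The sub-block measures and the pair interactions are even in $\mathbf S$. The level-$(k+1)$ Gibbs measure is therefore the symmetrization of the measure whose top perturbation factor is $e^{\eta Y[\mathbf S]}$. Symmetrization produces the signs $\epsilon_l$, so it suffices to study the latter measure.

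That measure is a product of $b$ independent sub-block measures, tilted by a Gaussian field of covariance $b\,\Xi(R)+O(1)$. Here $R$ is the mean of the sub-block overlaps and
$$\Xi(R)=\tfrac12K^2R^2+\sum_{p\ge3}\alpha_p^2R^p,\qquad\alpha_p^2=\eta^22^{-p}.$$
Since $\eta<K/2$, the function $\Xi$ is strictly convex on $[-1,1]$. Put $\Xi^*(h)=\max_{0\le Q\le1}[hQ-\Xi(Q)]$ and $F_b=\mathcal F/b$. We claim that
$$\lim_{b\to\infty}F_b=\min_h\Big\{\Psi(h,q)+\tfrac12\int\Xi^*(h)\Big\},\tag{S2}$$
where $h$ ranges over profiles. This is a Parisi formula in the form used in [17], and we adapt the usual proof [4,15].

**Upper bound.** We have $\Xi(R)+\Xi^*(h(U'))\ge h(U')R$. By (F1) and (F3), $F_b-\frac12\int\Xi^*(h)$ is at most $o(1)$ plus the functional $\Psi$ of one sub-block. The latter converges to $\Psi(h,q)$ by (F2) and the induction hypothesis.

**Lower bound.** Divide the sub-blocks into groups of fixed size $M$. Convexity gives $b\,\Xi(R)\le\sum_{\rm groups}M\,\Xi(R_{\rm group})+O(M)$. By (F1) and (F2), $\liminf F_b\ge F^{(M)}$. Here $F^{(M)}$ is $\mathcal F/M$ for $M$ sites with independent measures $G_q$ and covariance $M\,\Xi(R)$.

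We now let $M\to\infty$ and apply the Aizenman–Sims–Starr argument as given in [4, Ch. 3]. The single-site measure enters it in two places.

The first is the concentration of the log-partition function, which allows a vanishing perturbation to enforce the Ghirlanda–Guerra identities. The Gaussian disorder contributes a variance $O(M)$. So do the site measures, by the Efron–Stein inequality: by (F1), resampling one of them changes the Gaussian average by $O(1)$.

The second is the cavity step. Adding a site changes the covariance by
$$\Xi'(R)\,\sigma\cdot\sigma'-[R\,\Xi'(R)-\Xi(R)]+O(1/M).$$
Up to $o(1)$, the free-energy increment is thus a difference of two functionals $\mathcal F$, whose covariances are the two displayed terms. Along a subsequence realizing the lower limit, (F4) gives $R\to Q(U')$. By (F2) and (F3), the increment tends to the expression in braces in (S2), with $h=\Xi'(Q)$. This proves (S2), and shows that there is a minimizer of this form.

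**Overlaps.** Fix such a minimizer $h=\Xi'(Q)$ and vary one amplitude $\alpha_p$ slightly. The limit of $F_b+\Xi(1)/2$ is convex in $\alpha_p$. By (S2) with $h$ held fixed, it is touched from above by a differentiable function of slope $\alpha_p(1-\int Q^p)$. It is therefore differentiable with this slope. At finite $b$ the slope is $\alpha_p(1-\mathbb E\langle R^p\rangle)$, so $\mathbb E\langle R^p\rangle\to\int Q^p$.

The free energy concentrates, by the argument above. Concentration and differentiability of the limit at $\alpha_p\ne0$ imply the Ghirlanda–Guerra identities for $R^p$ [16]. The constants and the powers $p\ge3$ span a dense subspace of $C[-1,1]$. By (F4), the overlap array converges to $Q(U)$, so $q_{k+1}^\eta=Q$.

**Removing the perturbation.** By (F2), limit points of minimizers as $\eta\to0$ are minimizers at $\eta=0$. There $h=K^2Q$ and $\Xi^*(h)=h^2/(2K^2)$. By (F3), $\Psi(h,q)=\Psi(h/K,Kq)$. The functional is thus $\mathcal P_\rho(r)$ with $\rho=Kq$ and $r=KQ$. The constraint $r\le K$ is immaterial, because minimizers satisfy $\bar r\le m\le K$. Finally, $K_{k+1}Q=sr$. ∎

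## S3. Regularity of the Parisi equation

Replace $G_\rho$ by the uniform measure on $n$ samples and their opposites, denoted by $\sigma_\omega$. By (F2), this changes $\Psi$ by $o(1)$ as $n\to\infty$. The Gram matrix $\varrho_{\omega\omega'}=\sigma_\omega\cdot\sigma_{\omega'}$ has entries $\pm\rho(U_{ll'})$ and $\pm m$.

The symbol $\delta$ denotes the difference between two instances of a quantity. We couple two profiles through the same array $U$, so that
$$\max|\delta\varrho_{\omega\omega'}|\le d:=\|\delta\rho\|_\infty .$$

Let $y_t$ be the diffusion started at $0$ with generator $\mathcal L=\frac12\Delta+x\nabla\Phi\cdot\nabla$. A *diagram* is a polynomial in complete contractions of the tensors $\nabla^j\Phi$ and $\nabla^j\varphi$, $j\ge1$. Let $M(t)$ be its value at $(t,y_t)$, averaged over all randomness. Let $M^0$ be its average at $t=0$ with $\Phi$ replaced by $\varphi$.

**Lemma 1.** *Suppose $m\le2$ and $x=1$ on $[\tau,\infty)$, with $\tau\le2$. Then $M$ is Lipschitz on $[0,\tau]$, and*
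$$|M(t)-M^0|\le C\tau,\qquad|\delta M(t)-\delta M^0|\le C(\tau d+\|\delta x\|_1).\tag{S3}$$
*The constants depend only on the diagram.*

*Proof.* Use the coordinates $w_\omega=y\cdot\sigma_\omega$, in which $\Delta=\sum\varrho_{\omega\omega'}\partial_\omega\partial_{\omega'}$, and solve (2) on all of $\mathbb R^{2n}$. The terminal function $\varphi(w)$ does not depend on $\varrho$, and each contraction is a factor $\varrho_{\omega\omega'}$. Let $\|F\|_j$ be the supremum over $w$ of the sum of the entrywise $\ell^1$ norms of the derivatives of $F$ of orders $0,\dots,j$.

The derivatives of $\varphi$ are cumulants of indicator variables, so $\|\partial\varphi\|_j\le C_j$. Differentiating (2) once shows that $p_t=\partial\Phi$ is a martingale along the diffusion, and hence a probability vector. Differentiating twice shows that $\partial^2\Phi+x\,p\otimes p-\int p\otimes p\,dx$ is a martingale. Therefore
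$$\partial^2\Phi=\operatorname{diag}p_t-x(t)\,p_t\otimes p_t-\mathbb E_t\int_{(t,\tau]}p\otimes p\;dx,\tag{S4}$$
which has $\ell^1$ norm at most $2$.

For $j\ge3$, the expression $(\partial_t+\mathcal L)\partial^j\Phi$ consists of terms linear in $\partial^j\Phi$, with coefficient $x\varrho\,\partial^2\Phi$, and of products of lower derivatives. Induction and Gronwall's inequality give $\|\partial\Phi\|_j\le C_j$. The same argument shows that the transition operators $P$ of $\mathcal L$ satisfy $\|PF\|_j\le C_j\|F\|_j$. Equation (2) now gives $\|\partial_t\Phi\|_j\le C_j$ and $\|\Phi-\varphi\|_j\le C_j\tau$. These bounds prove the Lipschitz property and the first inequality.

For the second inequality, interpolate $(\varrho,x)$ linearly, and put $Z=\tau d+\|\delta x\|_1$. The derivative $\dot\Phi$ vanishes at time $\tau$, and $\|(\partial_t+\mathcal L)\dot\Phi\|_j\le C_j(d+|\delta x(t)|)$. Hence $\|\dot\Phi\|_j\le C_jZ$. The derivative of $M$ has three parts.

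- The variation of the generator contributes $O(Z)$, by Duhamel's formula.
- The variation of the tensors $\partial^j\Phi$ contributes $O(Z)$.
- The variation of the explicit factors $\varrho$ gives a function with $\|\cdot\|_2\le Cd$. Evaluating it at $w=0$ and replacing $\Phi$ by $\varphi$ costs $O(\tau d)$. What remains is the derivative of $M^0$. ∎

Set $A=\nabla^2\Phi$ and, along the diffusion,
$$\gamma=\mathbb E|\nabla\Phi|^2,\qquad a=\mathbb E\operatorname{tr}A^2,\qquad f=\mathbb E|\nabla^3\Phi|^2,\qquad g=\mathbb E\operatorname{tr}A^3 .$$
Since $\Phi$ is even in $y$, we have $\gamma(0)=f(0)=0$. Itô's formula gives
$$\gamma'=a,\qquad a'=f-2xg,\qquad f'=\mathbb E|\nabla^4\Phi|^2-6x\,\mathbb E\sum A_{ij}\Phi_{ikl}\Phi_{jkl}.\tag{S5}$$
The equation for $\dot\Phi$ at fixed $\varrho$ gives the first variation
$$\dot\Psi=\tfrac12\int\delta x(t)\,\gamma(t)\,dt,\qquad0\le\gamma\le m.\tag{S6}$$
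Contracting (S4) with the vectors $\sigma_\omega$ and using Jensen's inequality shows that $A\ge0$ and $\operatorname{tr}A\le m-|\nabla\Phi|^2$. Hence
$$\gamma'\le m(m-\gamma),\qquad\gamma(t)\le m(1-e^{-mt}).\tag{S7}$$
Equations (S4)–(S7) need no restriction on $m$ or $\tau$.

By Lemma 1, the finitely many averages used below are equicontinuous in $(t,x)$, uniformly in $n$. We let $n\to\infty$ along a subsequence on which they converge uniformly, using a common subsequence when two profiles are compared. Lemma 1 and the integrated forms of all identities pass to the limit.

## S4. One step near the critical point

Let $\mathcal D_\varepsilon$ be the set of profiles with $|m-1|\le\varepsilon$ and $\rho(u)=m$ for $u>\varepsilon$.

**Proposition 2.** *If $m\le1$, the only minimizer is $r=0$. Moreover, there is $\varepsilon_0\in(0,1/24]$ such that the following holds for $\varepsilon\le\varepsilon_0$.*

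(a) *For $\rho\in\mathcal D_\varepsilon$ the minimizer is unique, and it vanishes if and only if $V\le1$. If $V>1$, then*
$$\bar r=\frac{V-1}{2+O(\varepsilon)},\qquad \frac{V-1}3\le\bar r\le4\varepsilon .$$
*On $[0,\bar r)$, the function $x$ is Lipschitz, with $x(0)=0$ and $x'=2+O(\varepsilon)\in[1,3]$. In particular, $r(u)=\bar r$ for $u>3\bar r$.*

(b) *For two profiles in $\mathcal D_\varepsilon$ with $V\ge1$, let $D$ be the supremum of $|\delta x|$ below the smaller of the two values of $\bar r$. Then*
$$|\delta\bar r-\delta m|\le C\varepsilon d,\qquad D\le C\varepsilon(|\delta m|+\varepsilon d),\qquad\|\delta r\|_\infty\le\max(|\delta\bar r|,D).\tag{S8}$$

For Ising spins, the structure in (a) is known [18]. What we need is its extension to block spins, together with the stability estimate (b).

*Proof.* **Optimality.** Let $\zeta=dx$ be the distribution of a minimizer, and put $\Lambda(t)=\int_0^t[t'-\gamma(t')]\,dt'$. By (S6), the first variation of $\mathcal P_\rho$ is $\frac12\int\Lambda\,d(\delta\zeta)$. Thus $\zeta$ is supported on the minima of $\Lambda$ in $[0,2]$. Since $\bar r\le m<2$ and $\Lambda'(0)=0$, we obtain
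$$\gamma(t)=t,\qquad a(t)\le1\qquad\text{on }\operatorname{supp}\zeta.\tag{S9}$$

If $\bar r>0$, then (S7), (S9) and $1-e^{-z}\le z/(1+z/2)$ give $1+m\bar r/2\le m^2$. So $m>1$ and $\bar r\le4(m-1)$. This proves the first assertion, and allows us to use Lemma 1 with $\tau=4\varepsilon$.

**Values of the diagrams.** Each $M^0$ is the expectation of a polynomial in $m$ and in finitely many overlaps of $G_\rho$. Each overlap equals $\epsilon_l\epsilon_{l'}m$ except with probability at most $\varepsilon$. By (S3), every $M(t)$ is therefore within $O(\varepsilon)$ of its value for $\ln\cosh y$ at $y=0$, and
$$|\delta M(t)|\le C\left(|\delta m|+\varepsilon d+\|\delta x\|_1\right).\tag{S10}$$
The second, third and fourth derivatives of $\ln\cosh$ at zero are $1$, $0$ and $-2$. Hence $g=1+O(\varepsilon)$ and $f'=4+O(\varepsilon)$. The function $\psi=f/(2g)$ then satisfies $\psi(0)=0$ and $\psi'=2+O(\varepsilon)$.

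**The support has no gaps.** Suppose that $(t_0,t_1)$ is a component of $(0,\bar r)\setminus\operatorname{supp}\zeta$. There $x$ is constant and $a'=2g(\psi-x)$, with $\psi$ strictly increasing. So $a$ can attain its maximum on $[t_0,t_1]$ only at an endpoint.

If $t_0\in\operatorname{supp}\zeta$, then (S9) gives $a<1$ inside the interval. Otherwise $t_0=0$ and $x=0$, so $a$ increases and again $a<1$ inside. Both cases contradict $\gamma(t_1)-\gamma(t_0)=t_1-t_0$.

Thus, if $\bar r>0$, the support is $[0,\bar r]$. It follows that $a=1$ there, and that $x=\psi$ on $[0,\bar r)$.

**The endpoint.** Let $F=|\nabla^2\varphi|^2$. Then $\mathbb EF(0)=V$, and $\mathbb EF(y_{\bar r})=a(\bar r)$. If $\bar r=0$, (S9) gives $V\le1$. If $\bar r>0$, Itô's formula gives
$$V-1=\int_0^{\bar r}\kappa(t)\,dt,\qquad\kappa(t)=-\tfrac12\mathbb E\,\Delta F(y_t)-x(t)\,\mathbb E[\nabla\Phi\cdot\nabla F](y_t).\tag{S11}$$
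For an Ising spin,
$$F=\operatorname{sech}^4y=1-2y^2+\tfrac73y^4+\cdots,\tag{S12}$$
so $\kappa=2+O(\varepsilon)$. This proves (a), apart from uniqueness.

**Stability.** Put $\Theta=|\delta m|+\varepsilon d+|\delta\bar r|+D$. Since $\|\delta x\|_1\le|\delta\bar r|+4\varepsilon D$, (S10) gives $|\delta M|\le C\Theta$.

Below both endpoints, integrating (S5) gives $f=O(\varepsilon)$ and $|\delta f|\le C\varepsilon\Theta$. Since $x=f/(2g)$ there, we obtain $D\le C\varepsilon\Theta$.

Next, (S11) gives $\delta V=2\,\delta\bar r+O(\varepsilon\Theta)$, whereas the definition of $\mathcal D_\varepsilon$ gives $\delta V=2\,\delta m+O(\varepsilon d)$. For small $\varepsilon$, these relations imply the first two bounds in (S8).

Finally, fix $u$. If the smaller of the two values $r(u)$ lies below both endpoints, then $x'\ge1$ gives $|\delta r(u)|\le D$. Otherwise both values lie between the endpoints, and $|\delta r(u)|\le|\delta\bar r|$. This proves (b) for any two minimizers. Taking $d=0$ proves uniqueness. ∎

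## S5. Critical trajectory and fixed distribution

Let $s$ be large, $\varepsilon=6/s$ and $\mathcal W=\{\rho\in\mathcal D_\varepsilon:m\ge1\}$. In this section, primes denote images under (4). For two profiles in $\mathcal W$ with $V\ge1$, (S8) reads
$$\delta m'=s\,\delta m+O(d),\qquad d'\le\max\left\{|\delta m'|,\ C(|\delta m|+d/s)\right\}.\tag{S13}$$
Call a pair *aligned* if $d=|\delta m|$. The image of an aligned pair is aligned, and $\delta m'=[s+O(1)]\,\delta m$.

We use nested intervals, following Bleher and Sinai [19]. Let $I_n$ be the set of $\beta$ for which $\rho_0,\dots,\rho_n\in\mathcal W$. We claim that $I_n$ is a closed interval, that $m_n$ maps it continuously and increasingly onto $[1,1+\varepsilon]$, and that any two of its profiles $\rho_n$ are aligned.

This is clear for $n=0$. Assume it for $n$. Then $V_n$ increases on $I_n$. At the left endpoint $V_n\le1$, so $m_{n+1}=0$. At the right endpoint $V_n\ge(1+\varepsilon)^2(1-\varepsilon)$, so $m_{n+1}\ge3-O(1/s)$.

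Where $V_n\ge1$, (S13) shows that $m_{n+1}$ is continuous and strictly increasing, and that alignment is preserved. If $m_{n+1}\le2$, then $\rho_{n+1}$ is constant beyond $3m_{n+1}/s\le\varepsilon$. Thus $I_{n+1}=\{\beta\in I_n:1\le m_{n+1}\le1+\varepsilon\}$, which proves the claim.

The intervals shrink geometrically to a point $\beta_c$. At this point $\bar r_n=1/s+O(s^{-2})$, so $V_n=1+2/s+O(s^{-2})$. For $n=0$ this gives the stated value of $\beta_c$. Since $m^2(1-\varepsilon)\le V\le m^2$, it also gives
$$1+\frac1{2s}\le m_n(\beta_c)\le1+\frac5s.\tag{S14}$$

Now take two orbits that stay in $\mathcal W$ forever. They can never be aligned and distinct, because $|\delta m|$ would then grow without bound. By (S13),
$$d_{n+1}\le C(|\delta m_n|+d_n/s),\qquad|\delta m_n|\le(d_{n+1}+Cd_n)/s.$$
Hence $d_{n+1}\le(C/s)\,d_n$. Applied to the critical orbit and its shift by one step, this gives convergence to a limit $\rho_*\in\mathcal W$ at the stated rate. By (S13) the limit is a fixed point, and it is the only one in $\mathcal W$. Its shape follows from Proposition 2(a), and the value of $m_*$ from (S16) below.

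## S6. The relevant eigenvalue

Take $n\ge1$ and two points of $I_{n+1}$. Unlabeled quantities refer to level $n$. We have $d=|\delta m|=O(s^{-2})$ and $\bar r=1/s+O(s^{-2})$.

By Proposition 2(a) at level $n-1$, the profile equals $\frac{su}2[1+O(1/s)]$ up to its breakpoint $2/s+O(s^{-2})$. Therefore
$$m^2-V=\frac4{3s}+O(s^{-2}).\tag{S15}$$
Together with $V=1+2/s+O(s^{-2})$, this gives
$$m=1+\frac5{3s}+O(s^{-2}).\tag{S16}$$

Below both breakpoints, the proof of (S8) gives $|\delta\rho|\le sD_{n-1}\le C|\delta m|/s$. The two breakpoints differ by $O(|\delta m|/s)$. Hence
$$\delta V=\left[2m\left(1-\frac2s\right)+O(s^{-2})\right]\delta m=\left[2-\frac2{3s}+O(s^{-2})\right]\delta m.\tag{S17}$$

We next expand $\kappa$. Put $F_1=-\frac12\Delta F$. By (S11) and Itô's formula,
$$\kappa(t)=\kappa_0+\int_0^t\mathbb E\left[\tfrac12\Delta F_1+x\nabla\Phi\cdot\nabla F_1\right]dt'-x(t)\,\mathbb E[\nabla\Phi\cdot\nabla F],\qquad\kappa_0=\mathbb EF_1(0).$$
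For $t<\bar r$, both $x$ and $\mathbb E[\nabla\Phi\cdot\nabla F]$ are $O(1/s)$. By (S12), $\mathbb E[\frac12\Delta F_1]=-14+O(1/s)$. Using (S8) and (S10) for the differences, we obtain
$$\kappa(t)=\kappa_0-14t+O(s^{-2}),\qquad\delta\kappa(t)=\delta\kappa_0+O(|\delta m|/s).$$

Since $\varphi$ is even and $\Delta\varphi=m-|\nabla\varphi|^2$, we have $F_1(0)=2\operatorname{tr}[\nabla^2\varphi(0)]^3$. Thus
$$\kappa_0=2\,\mathbb E\,\rho(U_{12})\rho(U_{23})\rho(U_{31})=\int u\,\rho(u)^3\,du+3\iint_{u<v}\rho(u)^2\rho(v)\,du\,dv,$$
by the three-replica law of the cascade. Because $\rho=m$ outside an interval of length $O(1/s)$,
$$\kappa_0=2m^3-3m(m^2-V)+O(s^{-2})=2+\frac6s+O(s^{-2}),\qquad\delta\kappa_0=[6+O(1/s)]\,\delta m.$$

Taking differences in (S11) now gives
$$\delta V=\left[2-\frac8s+O(s^{-2})\right]\delta\bar r+\left[\frac6s+O(s^{-2})\right]\delta m.$$
Comparison with (S17) yields
$$\frac{\delta m_{n+1}}{\delta m_n}=s\,\frac{\delta\bar r}{\delta m}=s+\frac23+O(1/s).\tag{S18}$$

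## S7. Flow at strong coupling

**Lemma 3.** *For every profile $\rho$, every minimizer satisfies $\|r-\rho\|_2\le7m^{2/3}$.*

*Proof.* If $m\le1$, then $r=0$ and the bound is immediate. Let $m>1$.

**Lower bound on $\mathcal P_\rho$.** Consider step profiles with values $r_i,\rho_i$ on a common partition, and put $r_0=\rho_0=0$. Set
$$X_i=\sum_{l\le i}\rho_l(r_l-r_{l-1}),\qquad X'_i=\sum_{l\le i}r_{l-1}(\rho_l-\rho_{l-1}).$$
Both sequences are nondecreasing, and $r_i\rho_j\le X_i+X'_j$, with equality for $i=j$. By (F1) and (F3), $\Psi(r,\rho)\ge-\frac12\int r\rho$. This extends to all profiles by (F2), so
$$\mathcal P_\rho(r)\ge\tfrac14\|r-\rho\|_2^2-\tfrac14V.\tag{S19}$$

**Upper bound at $r=\rho$.** In the representation (F3), the partition function is $\frac12(Z_++Z_-)$, with one term for each sign of $\sigma$. Given the cascades, $\ln Z_+$ and $\ln Z_-$ have the same mean and variance at most $m^2$. So $\Psi(\rho,\rho)\le\mathbb E\ln Z_++m$.

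Fix an integer $n\ge2$ and put $c_l=\rho(l/n)^2$. The covariance $\rho(U)\rho(U')$ in $Z_+$ is at least $c_l$, with $l=\lfloor n\min(U,U')\rfloor$. By (F1) we may use this smaller covariance. It describes a tree of depth $n-1$, whose nodes are pairs of nodes of two cascades with parameters $x_l=l/n$. The leaf weights are products $v\otimes v'$, and the Gaussian increments have variances $c_l-c_{l-1}$.

Let $\mu_l=(l+1)/n$. Define $\mathcal N$ to be the weight at a leaf, and $(\sum_{\rm children}\mathcal N^{\mu_l})^{1/\mu_l}$ at a node of depth $l-1$. At the root, $\mathcal N(v\otimes v')=\mathcal N(v)\mathcal N(v')$. Apply $(\sum z)^{\mu_l}\le\sum z^{\mu_l}$ and the monotonicity of $L^\mu$ norms, level by level. This gives
$$\mathbb E\ln Z_+\le2\,\mathbb E\ln\mathcal N(v)+\frac12\sum_{l=1}^{n-1}\mu_l(c_l-c_{l-1})-\frac{c_{n-1}}2\le2\,\mathbb E\ln\mathcal N(v)-\frac V2+\frac{m^2}n.$$

To bound $\mathbb E\ln\mathcal N(v)$, use the Poisson construction of the cascade. For points $z_i$ of intensity $xz^{-1-x}dz$ and $0<p<x<\mu\le1$, the moment formula for stable laws gives
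$$\mathbb E\Big(\sum z_i^\mu\Big)^{p/\mu}=\Gamma(1-x/\mu)^{p/x}\,\frac{\Gamma(1-p/x)}{\Gamma(1-p/\mu)}.$$
The corresponding $L^p$ norm exceeds its value at $\mu=1$ by a factor at most $\Gamma(1-x/\mu)^{1/x}$. The same holds in the limit $p\to0$.

Independent multiplicative marks rescale such a Poisson process by their $L^x$ norm. We may therefore apply this bound successively, with $(p,x,\mu)=(x_{l-1},x_l,\mu_l)$ and $x_0=0$. The choice $\mu=1$ at every level gives the normalization of the weights. Hence
$$\mathbb E\ln\mathcal N(v)\le\sum_{l=1}^{n-1}\frac nl\ln\Gamma\Big(\frac1{l+1}\Big)\le\sum_{l=1}^{n-1}\frac nl\ln(l+1)\le n^2.$$

Since $\mathcal P_\rho(r)\le\mathcal P_\rho(\rho)$, (S19) gives $\|r-\rho\|_2^2\le4(m+m^2/n+2n^2)$. With $n=\lceil m^{2/3}\rceil$, this is at most $40m^{4/3}$. ∎

We have $q_{k+1}-q_k=(r_k-\rho_k)/K_k$ and $m_{k+1}\le sm_k$. Summing a geometric series shows that $q_\infty$ exists. For large $s$, it also gives $\|q_\infty-q_j\|_2\le10\,m_j^{2/3}/K_j$. Consequently,
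$$\|\rho_j\|_2\ge20\,m_j^{2/3}\quad\Longrightarrow\quad\|q_\infty\|_2\ge\frac{\|\rho_j\|_2}{2K_j}.\tag{S20}$$

## S8. Phase diagram and critical exponents

For $\beta\ne\beta_c$, let $n$ be the first index with $\beta\notin I_n$. By (S13) and (S18), the difference quotients of $m_n$ on $I_n$ lie between $c\lambda_-^n$ and $c^{-1}\lambda_+^n$. This bounds the length of $I_{n-1}$ from above. Together with (S14), it also bounds the distance from $\beta_c$ to the endpoints of $I_n$ from below. For $n\ge1$ we obtain
$$c\,\lambda_+^{-n}\le|\beta-\beta_c|\le c^{-1}\lambda_-^{-n}.\tag{S21}$$

**High temperature.** If $\beta<\beta_c$, then $m_n<1$, so $\rho_{n+1}=0$. Thus $n(\beta)\in\{n,n+1\}$. This proves Theorem 2(1) and the first estimate of Theorem 3.

**Low temperature.** If $\beta>\beta_c$, then $m_n>1+6/s$. For $n=0$ the profile $\rho_n$ is constant. For $n\ge1$, Proposition 2 shows that $m_n\le7$ and that $\rho_n$ is constant beyond $3m_n/s$.

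We first show that some $j\in\{n,n+1\}$ satisfies
$$V_j\ge1+\varepsilon_0,\qquad V_j\ge m_j^2/2.\tag{S22}$$
If $m_n>1+\varepsilon_0$, take $j=n$ and use $V_n\ge m_n^2(1-21/s)$. Otherwise $\rho_n\in\mathcal D_{\varepsilon_0}$ and
$$V_n-1\ge m_n^2(1-3m_n/s)-1\ge8/s.$$
Proposition 2 then gives $m_{n+1}>2$, and $\rho_{n+1}$ is constant beyond $12\varepsilon_0\le\frac12$. So $j=n+1$ works.

Let $M_0=(20\sqrt2)^3$. If $m_j\ge M_0$, then (S22) implies the hypothesis of (S20).

If $m_j<M_0$, test $\mathcal P_{\rho_j}$ on the constant profile $t$. With $B$ a Brownian motion, (2) gives
$$\mathcal P_{\rho_j}(t)=\frac{t^2}4-\frac12\int_0^t\mathbb E|\nabla\varphi(B_{t'})|^2\,dt'=-\frac{(V_j-1)t^2}4+O(t^3),$$
with a constant depending only on $M_0$. The minimum is therefore bounded above by a negative absolute constant. By (S1), $\|r_j\|_2\ge c_1$ for an absolute constant $c_1>0$. For large $s$,
$$\|\rho_{j+1}\|_2\ge sc_1\ge20(sM_0)^{2/3}\ge20\,m_{j+1}^{2/3},$$
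so (S20) applies at level $j+1$.

In all cases $\|q_\infty\|_2\ge1/(2\beta s^{n+2})>0$, which proves Theorem 2(3). For $n\ge1$ we also have $q_\infty\le m_n/K_n\le7s^{-n}$. Combining these two bounds with (S21) proves the second estimate of Theorem 3. ∎

## References

[1] M. Castellana, *Order parameter for non-mean-field spin glasses*, arXiv:2512.08691.

[2] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[3] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979).

[4] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013).

[5] S. Franz, T. Jörg and G. Parisi, J. Stat. Mech. P02002 (2009).

[6] G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B **27**, 602 (1983).

[7] M. Castellana and G. Parisi, Phys. Rev. E **82**, 040105 (2010).

[8] M. Castellana, arXiv:1105.4955; M. C. Angelini, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. B **87**, 134201 (2013).

[9] M. A. Moore, *The ordered phase of the one-dimensional Ising spin glass with long-range interactions*, arXiv:1005.0561, Eq. (68).

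[10] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984); Y. R. Pei, arXiv:2609.38220.

[11] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

[12] *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.

[13] D. A. Dawson and A. Greven, Probab. Theory Relat. Fields **96**, 435 (1993).

[14] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.

[15] F. Guerra and F. L. Toninelli, Commun. Math. Phys. **230**, 71 (2002); F. Guerra, Commun. Math. Phys. **233**, 1 (2003); M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

[16] D. Panchenko, C. R. Math. **348**, 189 (2010); A. Auffinger and W.-K. Chen, Proc. Amer. Math. Soc. **146**, 1807 (2018).

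[17] J.-C. Mourrat, Canad. J. Math. **74**, 607 (2022).

[18] A. Auffinger and W.-K. Chen, *On properties of Parisi measures*, arXiv:1303.3573; Y. Zhou, *Existence of full replica symmetry breaking for the Sherrington–Kirkpatrick model at low temperature*, arXiv:2504.00269.

[19] P. M. Bleher and Ya. G. Sinai, Commun. Math. Phys. **33**, 23 (1973).
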